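\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pc}{\mathit{pc}}
\newcommand{\LG}{\mathit{LG}}
\newcommand{\K}{\mathcal{K}}

\title{Integer Lifts of the Vassiliev Invariants\\ in the Conway Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Conway polynomial of knots determines additive integer-valued Vassiliev invariants $\pc_{2n}$ of degree $2n$. We prove Conant's conjecture that, for $n\geq 2$, the invariant $\pc_{2n}$ is congruent modulo $2$ to an integer-valued Vassiliev invariant of degree $2n-1$. The latter can be chosen to change sign under mirror image exactly when $n$ is even. As a consequence we determine which initial segments occur in Conway polynomials of amphicheiral knots. We also show that every $\Z/m$-valued Vassiliev invariant that depends on finitely many Conway coefficients is the reduction of an integer-valued one of the same degree.

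\medskip\noindent
2020 Mathematics Subject Classification: 57K16, 57K14.

\noindent
Keywords and Phrases: Vassiliev invariants, Conway polynomial, Links--Gould polynomial, common specializations, amphicheiral knots.
\end{abstract}

\section{Introduction}

The coefficients of the Conway polynomial $\nabla_K(z)=\sum_n a_{2n}(K)z^{2n}$ of a knot $K$ were among the first examples of Vassiliev invariants. They are not additive under connected sum, but Conant, Mostovoy and Stanford (\cite{CMS}) replaced them by additive invariants without introducing denominators. Let $f_K\in\Z[u]$ be the polynomial with $f_K(z^2)=\nabla_K(z)$, and define integers $\pc_{2n}(K)$ by
\begin{equation}\label{e:pc}
f_K(u)=\prod_{n=1}^\infty\bigl(1+(-u)^n\bigr)^{\pc_{2n}(K)}\in\Z[[u]].
\end{equation}
For example, $\pc_2=-a_2$ and $\pc_4=a_4-(a_2^2+a_2)/2$. The invariant $\pc_{2n}$ has degree $2n$, and it is shown in \cite{CMS} that for $n\geq 2$ its degree drops to $2n-1$ after reduction modulo $2$.

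This makes the invariants $\pc_{2n}$ a test case for the question whether a Vassiliev invariant with values in $\Z/m$ is the reduction of an integer-valued one of the same degree (compare Chapter~2 of \cite{Oht}). Conant conjectured in \cite{Con} that $\pc_{2n}$ is congruent modulo $2$ to an integer-valued invariant of degree $2n-1$. The evidence came from calculations in low degrees. He also proposed that for even $n$ this invariant can be chosen to be \emph{odd}. Here we call $v$ odd if $v(K^*)=-v(K)$, where $K^*$ is the mirror image of $K$ with either orientation. We prove both statements.

\begin{theorem}\label{t:main}
Let $n\geq 2$.

(1) There is an additive $\Z$-valued Vassiliev invariant $v_{2n-1}$ of degree $\leq 2n-1$, determined by the Homfly polynomial, such that
$$
v_{2n-1}(K)\equiv\pc_{2n}(K)\pmod 2\qquad\mbox{for all knots $K$.}
$$

(2) If $n$ is even, then there is an odd additive $\Z$-valued Vassiliev invariant of degree $\leq 2n-1$, determined by the Kauffman and Links--Gould polynomials, that satisfies the same congruence.

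(3) If $n$ is odd, then no odd $\Z$-valued knot invariant satisfies this congruence.
\end{theorem}

The interest in Part~(2) comes from amphicheiral knots. Kawauchi conjectured that their Conway polynomials have the form $\varphi(z)\varphi(-z)$ with $\varphi\in\Z[z]$. This holds for strongly amphicheiral knots (\cite{HaK}) and for negative amphicheiral knots (\cite{Har}), but Ermotti, Hongler and Weber found a counterexample in general (\cite{EHW}). Conant observed that Part~(2) would force $\nabla_K(z)\nabla_K(iz)\nabla_K(z^2)$ to be a square modulo $4$ for every amphicheiral knot. This is equivalent to Kawauchi's conjecture modulo $4$. Conant and Manathunga proved it for a class of periodically amphicheiral knots built from braids (\cite{CoM}). The proof of Theorem~\ref{t:main} gives the following.

\begin{coro}\label{c:amph}
(1) If $K$ is amphicheiral, or more generally if $K$ and $K^*$ have the same Links--Gould polynomial, then
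$$
\nabla_K(z)\equiv f_K(z)f_K(-z)\pmod 4 .
$$

(2) Given integers $p_1,\ldots,p_N$, there is an amphicheiral knot $K$ with $\pc_{2n}(K)=p_n$ for all $n\leq N$ if and only if $p_n$ is even for every even $n\leq N$.
\end{coro}

The papers just quoted work with a symmetry of the knot itself, and we claim no priority over a proof of the amphicheiral case of Part~(1) along those lines. Such an argument does not give Theorem~\ref{t:main}, which is a statement about all knots.

Theorem~\ref{t:main} is also the essential case of the lifting question for the whole Conway polynomial, with an arbitrary modulus and without additivity.

\begin{theorem}\label{t:all}
Let $m\geq 2$, and let $\lambda$ be a $\Z/m$-valued Vassiliev invariant of degree $\leq d$ that depends only on finitely many coefficients of the Conway polynomial. Then $\lambda$ is the reduction of a $\Z$-valued Vassiliev invariant of degree $\leq d$ that is determined by the Homfly polynomial.
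\end{theorem}

We make no claim about $\Z/m$-valued invariants of other origin.

Our method is taken from Lieberum's paper \cite{Lie}. There the relations between rational Vassiliev invariants in the Homfly polynomial $H$ and the Kauffman polynomial $F$ are found by regarding a weight system as a polynomial in a parameter $c$ and evaluating it at the values of $c$ that belong to known specializations. In particular, a quadratic relation arises because $F$ specializes both to the Jones polynomial $V$ and to $V^2$.

We apply this idea over $\Z$. Two specializations that are unrelated over $\Q$ may then meet modulo $2$, and each such meeting gives a congruence. We add to $H$ and $F$ the Links--Gould polynomial, which specializes both to $\nabla$ and to $\nabla^2$ by theorems of Ishii and Kohli. We also use the value of $V$ at $i$. It was used by Nikkuni to study Jones polynomials of $C_n$-equivalent links (\cite{Nik}). The effect of a $C_n$-move on the Conway coefficients was studied in \cite{OhY}. In our situation the knots are only known to share some rational invariants.

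The paper is organized as follows. Section~\ref{s:polys} collects the specializations that we need. In Section~\ref{s:lift} we reduce Theorem~\ref{t:main} to statements about lowest coefficients of power series. These are proved for the Homfly polynomial in Section~\ref{s:homfly}, and for the Links--Gould and Kauffman polynomials in Section~\ref{s:mirror}. Section~\ref{s:proofs} contains the proofs of Theorem~\ref{t:main}, Corollary~\ref{c:amph} and Theorem~\ref{t:all}.

\section{Knot polynomials and their specializations}\label{s:polys}

All polynomials are normalized to have the value $1$ on the unknot $O$. The Homfly polynomial satisfies $xH_{L_+}-x^{-1}H_{L_-}=yH_{L_0}$, and we put
$$
\nabla_K(z)=H_K(1,z),\qquad V_K(t)=H_K\bigl(t,t^{1/2}-t^{-1/2}\bigr).
$$
We use the Dubrovnik form $F_K(x,y)=x^{-\mathrm{writhe}}D_K(x,y)$ of the Kauffman polynomial. Here $D_{L_+}-D_{L_-}=y(D_{L_0}-D_{L_\infty})$, and a positive curl multiplies $D$ by $x$. Apart from the value on $O$, the conventions for $H$ and $F$ are those of \cite{Lie}.

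The Links--Gould polynomial $\LG_K(t_0,t_1)$ is the invariant that belongs to the family of four-dimensional typical modules of $U_q\mathfrak{gl}(2|1)$ (\cite{LiG}, \cite{DKL}). As in \cite{Ish}, the variables are chosen so that a positive crossing has the eigenvalues $-1$, $t_0$, $t_1$.

\begin{prop}\label{p:spec}
Let $K$ be a knot and let $t=q^2$.

(1) We have $H_K\in\Z[x^{\pm2},y^2]$, $F_K\in\Z[x^{\pm1},y]$ and $\LG_K\in\Z[t_0^{\pm1},t_1^{\pm1}]$. These polynomials are multiplicative under connected sum and do not depend on the orientation of $K$. They satisfy
\begin{gather*}
F_K(-x,-y)=F_K(x,y),\qquad \LG_K(t_0,t_1)=\LG_K(t_1,t_0),\\
F_{K^*}(x,y)=F_K(x^{-1},-y),\qquad \LG_{K^*}(t_0,t_1)=\LG_K(t_0^{-1},t_1^{-1}),
\end{gather*}
and $V_{K^*}(t)=V_K(t^{-1})$.

(2) $V_K(\pm i)=(-1)^{a_2(K)}$.

(3) $F_K(q,q-q^{-1})=1$ and $F_K(q^3,q-q^{-1})=V_K(t)^2$.

(4) $\LG_K(t,t^{-1})=\nabla_K(q-q^{-1})^2$ and $\LG_K(t,-t^{-1})=\nabla_K(t-t^{-1})$.

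(5) $\LG_K(t,t)=F_K(q^{-1},q-q^{-1})$.
\end{prop}

All of this is known. For Part~(1) see \cite{Lic}, \cite{DKL} and \cite{Ish}. Part~(2) is Murakami's formula (\cite{Mur}), since $a_2$ reduces to the Arf invariant. Part~(3) expresses that $\mathfrak{so}_2$ is abelian and that $\mathfrak{so}_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$; see \cite{Lic} and Sections~2 and~4 of \cite{Lie}. The first formula of Part~(4) is proved in \cite{Koh} (see also \cite{KoP}), and the second one in \cite{Ish} (see also \cite{DIL}). For Part~(5) see \cite{IsK}. It reflects the isomorphism $\mathfrak{sl}(2|1)\cong\mathfrak{osp}(2|2)$, which identifies the self-dual typical module of dimension four with the vector representation.

The conventions can be checked on the positive trefoil, for which
\begin{gather*}
\nabla=1+z^2,\qquad V=t^{-1}+t^{-3}-t^{-4},\qquad \LG=1+(t_0+t_1)(t_0-1)(1-t_1),\\
F=2x^{-2}-x^{-4}+(x^{-3}-x^{-5})y+(x^{-2}-x^{-4})y^2 .
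\end{gather*}

We pass to power series by setting
\begin{align*}
\widehat H_K&=H_K\bigl(e^{ch/2},e^{h/2}-e^{-h/2}\bigr)\in\Q[c][[h]],\\
\widehat F_K&=F_K\bigl(e^{(c-1)h/2},e^{h/2}-e^{-h/2}\bigr)\in\Q[c][[h]],\\
\widehat{\LG}_K&=\LG_K\bigl(e^{\alpha h},e^{\beta h}\bigr)\in\Q[\alpha,\beta][[h]].
\end{align*}
Each series has constant term $1$, and its coefficient of $h^j$ is a Vassiliev invariant of degree $\leq j$ (\cite{BiL}; for $\LG$ see \cite{Gee}). This coefficient is a polynomial of degree $\leq j$ in the parameters, and it becomes integral after multiplication by $2^jj!$.

Let $X$ be one of $H$, $F$, $\LG$. A \emph{logarithmic coefficient of $X$ of order $j$} is the coefficient in $\log\widehat X_K$ of $h^j$ times a monomial in the parameters. For each $j$ only finitely many of them are nonzero. They are additive $\Q$-valued Vassiliev invariants of degree $\leq j$, and their denominators are bounded independently of $K$. Taking the mirror image replaces $h$ by $-h$, so the logarithmic coefficients of odd order are odd.

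\section{Additive invariants and lowest coefficients}\label{s:lift}

The invariants of Theorem~\ref{t:main} will be linear combinations of logarithmic coefficients. They are provided by the following lemma.

\begin{lemma}\label{l:lift}
Let $\ell_1,\ldots,\ell_r$ be additive $\Q$-valued knot invariants with bounded denominators, and let $\lambda$ be an additive $\Z/2$-valued knot invariant. Assume that $\lambda(K_1)=\lambda(K_2)$ whenever $\ell_j(K_1)=\ell_j(K_2)$ for all $j$. Then some $\Q$-linear combination of the $\ell_j$ is $\Z$-valued and reduces to $\lambda$.
\end{lemma}

\begin{proof}
Put $\ell=(\ell_1,\ldots,\ell_r)$. The differences $\ell(K_1)-\ell(K_2)$ form a subgroup $M$ of $\Q^r$. It is free of finite rank because the denominators are bounded. By additivity and by the assumption, $\ell(K_1)-\ell(K_2)\mapsto\lambda(K_1)-\lambda(K_2)$ is a well-defined homomorphism $M\to\Z/2$. Lift it to a homomorphism $M\to\Z$, extend the lift to a linear form on $\Q^r$, and compose with $\ell$.
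\end{proof}

The coefficients of our power series have denominators, but the lowest coefficient of a difference of two such series is controlled by the next lemma.

\begin{lemma}\label{l:low}
Let $\xi=\xi_0h^a+\cdots$ and $\eta=\eta_0h^b+\cdots$ be power series over a polynomial ring over $\Q$, with $a,b\geq1$. Assume that for every $e$ the products $\xi_0^j\eta_0^k$ with $aj+bk=e$ are linearly independent over $\Q$. Let $g_{jk}\in\Z$ for $j,k\geq 0$, and suppose that $g=\sum g_{jk}\xi^j\eta^k=O(h^d)$. Then $g_{jk}=0$ for $aj+bk<d$, and the coefficient of $h^d$ in $g$ is
$$
\sum_{aj+bk=d}g_{jk}\,\xi_0^j\eta_0^k .
$$
\end{lemma}

\begin{proof}
Let $e$ be the least value of $aj+bk$ with $g_{jk}\neq0$. The coefficient of $h^e$ in $g$ is $\sum_{aj+bk=e}g_{jk}\xi_0^j\eta_0^k\neq0$. Hence $e\geq d$, and the formula follows.
\end{proof}

We need two facts about the exponents in Equation~(\ref{e:pc}).

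\begin{lemma}\label{l:pc}
(1) If $a_{2j}(K_1)=a_{2j}(K_2)$ for all $j<n$, then $\pc_{2j}(K_1)=\pc_{2j}(K_2)$ for all $j<n$, and
$$
\pc_{2n}(K_1)-\pc_{2n}(K_2)=(-1)^n\bigl(a_{2n}(K_1)-a_{2n}(K_2)\bigr).
$$

(2) The numbers $\pc_4(K),\pc_8(K),\ldots,\pc_{4m}(K)$ are all even if and only if
$$
f_K(w)f_K(-w)\equiv f_K(w^2)\mod (4,w^{2m+2}).
$$
\end{lemma}

\begin{proof}
Part~(1) follows by comparing coefficients in Equation~(\ref{e:pc}). For Part~(2), consider the multiplicative map $\Phi(f)=f(w)f(-w)/f(w^2)$. It sends $1+(-w)^n$ to $1$ if $n$ is odd, and to $1+2w^n/(1+w^{2n})$ if $n$ is even. Therefore
$$
\Phi(f_K)\equiv 1+2\sum_{j\geq1}\pc_{4j}(K)\frac{w^{2j}}{1+w^{4j}}\pmod 4 .
$$
The $j$-th fraction starts with $w^{2j}$, which proves the claim.
\end{proof}

\section{A congruence for the Homfly polynomial}\label{s:homfly}

The next lemma compares the specialization of $H$ to $\nabla$ with its specialization to $V(i)$.

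\begin{lemma}\label{l:homfly}
Let $n\geq2$, and let $K_1$, $K_2$ be knots with $\widehat H_{K_1}-\widehat H_{K_2}=O(h^{2n-1})$. Then the coefficient $\kappa$ of $ch^{2n-1}$ in this difference is an integer, and
$$
\pc_{2n}(K_1)-\pc_{2n}(K_2)\equiv\kappa\pmod2 .
$$
\end{lemma}

\begin{proof}
Put $s=x^2-1$ and $u=y^2$. For large $l$ we have a polynomial
$$
G=x^{2l}(H_{K_1}-H_{K_2})=\sum_{j,k\geq0}g_{jk}s^ju^k\in\Z[s,u].
$$
Our substitution gives $s=ch+\cdots$, $u=h^2+\cdots$ and $x^{2l}=1+O(h)$. By Lemma~\ref{l:low} we have $g_{jk}=0$ for $j+2k<2n-1$, and $g_{1,n-1}=\kappa$.

Setting $s=0$ shows that $g_{0k}=a_{2k}(K_1)-a_{2k}(K_2)$. So the two Conway polynomials agree below degree $2n$, and Lemma~\ref{l:pc} gives
$$
\pc_{2n}(K_1)-\pc_{2n}(K_2)=\pm g_{0n}.
$$
Since $n\geq2$, we have in particular $a_2(K_1)=a_2(K_2)$. Hence $V_{K_1}(i)=V_{K_2}(i)$ by Part~(2) of Proposition~\ref{p:spec}. The value $t=i$ corresponds to $s=u=-2$. Thus
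\begin{equation}\label{e:arf}
\sum_{j+2k\geq 2n-1}g_{jk}(-2)^{j+k}=0 .
\end{equation}
Every term of this sum has $2(j+k)\geq 2n-1+j$. It follows that $j+k\geq n$, with equality only for $(j,k)=(0,n)$ and $(j,k)=(1,n-1)$. Dividing Equation~(\ref{e:arf}) by $(-2)^n$ gives $g_{0n}+g_{1,n-1}\equiv0\pmod2$.
\end{proof}

Let $\K_k$ be the subgroup of the free abelian group on knots that is spanned by the resolutions of singular knots with $k$ double points. The following lemma is needed only for Theorem~\ref{t:all}. It also shows that the degree $2n-1$ in Theorem~\ref{t:main} cannot be lowered (compare \cite{CMS}).

\begin{lemma}\label{l:wheel}
For every $k\geq2$ there is a knot $J_k$ with $J_k-O\in\K_k$ and $\pc_{2j}(J_k)=0$ for $2j<k$, such that
$$
\pc_2(J_2)=-1,\qquad \pc_{2n}(J_{2n-1})\equiv1\pmod 2,\qquad \pc_{2n}(J_{2n})=\pm2\qquad(n\geq2).
$$
\end{lemma}

\begin{proof}
Let $J_2$ be a trefoil. Making two crossings of its standard diagram singular shows that $J_2-O\in\K_2$.

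For $k\geq3$ let $\omega_k$ be the wheel with $k$ legs attached to the circle in their cyclic order. Surgery on $O$ along a clasper of this shape gives a knot $J_k$ with $J_k-O\in\K_k$. Every $\Q$-valued invariant of degree $\leq k$ takes on $J_k-O$ the value of its weight system on $\omega_k$, up to a fixed sign (\cite{Hab}; see also \cite{Ng}). The Homfly weight system of $\omega_k$ is calculated in Section~5 of \cite{Lie}. After division by $c$, to account for our normalization, the result reads
$$
\widehat H_{J_k}=1+O(h^{k+1})\pm h^k\cdot
\begin{cases}
c^k+c^2-2&\mbox{if $k$ is even,}\\
c^k-c&\mbox{if $k$ is odd.}
\end{cases}
$$
At $c=0$ we obtain $a_{2j}(J_k)=0$ for $0<2j<k$, and $a_k(J_k)=\pm2$ for even $k$. Now apply Part~(1) of Lemma~\ref{l:pc} and, for odd $k$, Lemma~\ref{l:homfly} with $\kappa=\pm1$.
\end{proof}

\section{Mirror images and the polynomials $\LG$ and $F$}\label{s:mirror}

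Put
$$
Q=t_0t_1,\qquad w=(t_0-1)(1-t_1)=t_0+t_1-1-Q .
$$
The symmetric Laurent polynomials in $t_0$, $t_1$ over $\Z$ form the ring $\Z[Q^{\pm1},w]$. So we can write
$$
\LG_K=\sum_{k\geq0}r_k(Q)\,w^k\qquad\mbox{with }r_k\in\Z[Q^{\pm1}].
$$
For $(t_0,t_1)=(t,t^{-1})$ we have $Q=1$ and $w=(q-q^{-1})^2$. For $(t_0,t_1)=(t,-t^{-1})$ we have $Q=-1$ and $w=t-t^{-1}$. Hence Part~(4) of Proposition~\ref{p:spec} says that
\begin{equation}\label{e:two}
\sum_k r_k(1)w^k=f_K(w)^2,\qquad \sum_k r_k(-1)w^k=f_K(w^2).
\end{equation}
Inverting $t_0$ and $t_1$ replaces $(Q,w)$ by $(Q^{-1},Q^{-1}w)$. Therefore
\begin{equation}\label{e:dk}
\LG_K-\LG_{K^*}=\sum_k d_k(Q)w^k,\qquad d_k(Q)=r_k(Q)-Q^{-k}r_k(Q^{-1}).
\end{equation}

\begin{prop}\label{p:lg}
For every knot $K$ we have
$$
f_K(w)f_K(-w)-f_K(w^2)\equiv\sum_{j\geq0}d_{2j}'(1)\,w^{2j}\pmod4 .
$$
\end{prop}

\begin{proof}
Fix $j$ and write $\sigma(Q)=Q^jr_{2j}(Q)=\sum_l\sigma_lQ^l$. Then $d_{2j}(Q)=Q^{-j}\bigl(\sigma(Q)-\sigma(Q^{-1})\bigr)$, and so
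$$
d_{2j}'(1)=2\sum_l l\sigma_l\equiv2\sum_{l\ \mathrm{odd}}\sigma_l=\sigma(1)-\sigma(-1)\pmod4 .
$$
The right side equals $r_{2j}(1)-(-1)^jr_{2j}(-1)$. By Equation~(\ref{e:two}) this is the coefficient of $w^{2j}$ in $f_K(w)^2-f_K(-w^2)$.

Let $f_+$ and $f_-$ be the even and the odd part of $f_K$. We have shown that the sum in the proposition is congruent modulo $4$ to
$$
f_+(w)^2+f_-(w)^2-f_+(w^2)+f_-(w^2).
$$
The left side of the proposition is
$$
f_+(w)^2-f_-(w)^2-f_+(w^2)-f_-(w^2).
$$
The difference is $2\bigl(f_-(w)^2+f_-(w^2)\bigr)$, which is divisible by $4$.
\end{proof}

The number $d_{2m}'(1)$ first appears in the coefficient of $h^{4m+1}$ in $\widehat{\LG}_K-\widehat{\LG}_{K^*}$, whereas Theorem~\ref{t:main} asks for an invariant of degree $4m-1$. The Kauffman polynomial closes this gap, because it connects $\LG(t,t)$ with $V^2$.

\begin{lemma}\label{l:eight}
Suppose that $\widehat F_K-\widehat F_{K^*}=g(c)h^d+O(h^{d+1})$. Then $g(0)$ is an integer divisible by $8$.
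\end{lemma}

\begin{proof}
Put $y=q-q^{-1}$, $t=q^2$ and $A=xq$. Then $x^jy^k=A^j(t-1)^kt^{-(j+k)/2}$. By Part~(1) of Proposition~\ref{p:spec}, only monomials with even $j+k$ and $k\geq0$ occur in $F_K$. So
$$
G=F_K-F_{K^*}\in\Z[A^{\pm1},t^{\pm1}].
$$

We find two factors of $G$. First, $F_{K^*}(x,y)=F_K(-x^{-1},y)$. Thus $G$ vanishes for $x^2=-1$, that is, for $A^2=-t$. Second, replacing $q$ by $-q^{-1}$ in the first formula of Part~(3) of Proposition~\ref{p:spec} gives $F_K(-q^{-1},y)=1$, and the same holds for $K^*$. Thus $G$ vanishes for $A=-1$. The polynomials $A^2+t$ and $A+1$ are monic in $A$ and have no common root for generic $t$. Hence
$$
G=(A+1)(A^2+t)\,R\qquad\mbox{with }R\in\Z[A^{\pm1},t^{\pm1}].
$$

In the power series we have $A=e^{ch/2}$ and $t=e^h$. Then $(A+1)(A^2+t)=4+O(h)$, and so $R=O(h^d)$. Expand $R$ in $\Z[[A-1,t-1]]$ and apply Lemma~\ref{l:low}. This gives
\begin{equation}\label{e:rho}
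g(c)=4\rho(c/2)\qquad\mbox{for a polynomial $\rho$ with integer coefficients.}
\end{equation}

Now let $c=4$. By Part~(3) of Proposition~\ref{p:spec}, $G$ becomes
$$
(V_K+V_{K^*})(V_K-V_{K^*}).
$$
The first factor is $2+O(h)$, so the second factor is divisible by $(t-1)^d$. The second factor is $V_K(t)-V_K(t^{-1})$. It vanishes at $t=-1$, and by Part~(2) of Proposition~\ref{p:spec} also at $t=\pm i$. It is therefore divisible by $(t-1)^d(t+1)(t^2+1)$ in $\Z[t^{\pm1}]$, and its coefficient of $h^d$ is divisible by $4$. We conclude that $8$ divides $g(4)=4\rho(2)$. So $\rho(2)$ is even. Then $\rho(0)$ is even as well, and the lemma follows from Equation~(\ref{e:rho}).
\end{proof}

\begin{prop}\label{p:odd}
Let $m\geq1$. If all logarithmic coefficients of $F$ and $\LG$ of odd order $\leq4m-1$ vanish on $K$, then $\pc_{4m}(K)$ is even.
\end{prop}

\begin{proof}
The logarithmic coefficients of even order agree on $K$ and $K^*$. So the hypothesis implies
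$$
\widehat F_K-\widehat F_{K^*}=O(h^{4m+1}),\qquad \widehat{\LG}_K-\widehat{\LG}_{K^*}=O(h^{4m+1}).
$$
We have $Q-1=(\alpha+\beta)h+\cdots$ and $w=-\alpha\beta h^2+\cdots$, where $\alpha+\beta$ and $\alpha\beta$ are algebraically independent. Lemma~\ref{l:low}, applied to Equation~(\ref{e:dk}), shows that
\begin{equation}\label{e:delta}
d_k(Q)=(Q-1)^{4m+1-2k}\,\delta_k(Q)\quad\mbox{with }\delta_k\in\Z[Q^{\pm1}]\qquad(0\leq k\leq2m).
\end{equation}
In particular, $d_{2j}'(1)=0$ for $j<m$, and $d_{2m}'(1)=\delta_{2m}(1)$.

Now put $t_0=t_1=t=e^h$. Then $Q=t^2$ and $w=-(t-1)^2$. The terms of Equation~(\ref{e:dk}) with $k>2m$ are $O(h^{4m+2})$. By Equation~(\ref{e:delta}), the coefficient of $h^{4m+1}$ in $\LG_K(t,t)-\LG_{K^*}(t,t)$ is
$$
\sum_{k=0}^{2m}(-1)^k\,2^{4m+1-2k}\,\delta_k(1)\equiv2\,d_{2m}'(1)\pmod8 .
$$
By Part~(5) of Proposition~\ref{p:spec}, this is also the coefficient of $h^{4m+1}$ in $\widehat F_K-\widehat F_{K^*}$ at $c=0$. By Lemma~\ref{l:eight} it is divisible by $8$. So $4$ divides $d_{2m}'(1)$.

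Proposition~\ref{p:lg} now gives $f_K(w)f_K(-w)\equiv f_K(w^2)$ modulo $(4,w^{2m+2})$, and Part~(2) of Lemma~\ref{l:pc} finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

For Part~(3) of Theorem~\ref{t:main} and Part~(2) of Corollary~\ref{c:amph} we use the realization theorem of Boyle and Chen (\cite{BoC}): for every $\varphi\in\Z[z]$ with $\varphi(0)=1$ there is a strongly negative amphicheiral knot with Conway polynomial $\varphi(z)\varphi(-z)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) Suppose that the logarithmic coefficients of $H$ of order $\leq2n-1$ agree on $K_1$ and $K_2$. Then $\widehat H_{K_1}-\widehat H_{K_2}=O(h^{2n})$. Lemma~\ref{l:homfly} with $\kappa=0$ gives $\pc_{2n}(K_1)\equiv\pc_{2n}(K_2)\pmod2$. By Lemma~\ref{l:lift}, some linear combination $v_{2n-1}$ of these logarithmic coefficients is $\Z$-valued and congruent to $\pc_{2n}$. It is additive and has degree $\leq2n-1$.

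(2) Let $n=2m$, and consider the logarithmic coefficients of $F$ and $\LG$ of odd order $\leq4m-1$. If they agree on $K_1$ and $K_2$, then they vanish on $K_1\#K_2^*$. A knot and its mirror image have the same Conway polynomial, so Proposition~\ref{p:odd} shows that
$$
\pc_{4m}(K_1)+\pc_{4m}(K_2)=\pc_{4m}(K_1\#K_2^*)
$$
is even. By Lemma~\ref{l:lift}, some linear combination of these coefficients is $\Z$-valued and congruent to $\pc_{4m}$. It is additive, odd, and of degree $\leq4m-1$.

(3) Let $n$ be odd and take $\varphi=1+z^n$. We obtain an amphicheiral knot $K$ with $f_K=1-u^n$, so that $\pc_{2n}(K)=1$. Every odd $\Z$-valued invariant vanishes on $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:amph}]
(1) If $\LG_K=\LG_{K^*}$, then all $d_k$ vanish. Apply Proposition~\ref{p:lg} with $w=z$.

(2) The condition is necessary by Part~(1) and Lemma~\ref{l:pc}. If it holds, consider the power series
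$$
\varphi(z)=\prod_{n\leq N,\ n\ \mathrm{odd}}(1+z^n)^{p_n}\prod_{n\leq N,\ n\ \mathrm{even}}(1+z^{2n})^{p_n/2}\in1+z\Z[[z]].
$$
It satisfies $\varphi(z)\varphi(-z)=\prod_{n\leq N}\bigl(1+(-z^2)^n\bigr)^{p_n}$. Truncate $\varphi$ after the term of degree $2N$ and apply the theorem of Boyle and Chen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
For some $N$ we have $\lambda=\Lambda\circ p$, where $p=(\pc_2,\pc_4,\ldots,\pc_{2N})$ and $\Lambda$ is a function $\Z^N\to\Z/m$. The map $p$ is additive. It is surjective because every element of $1+z^2\Z[z^2]$ is the Conway polynomial of a knot.

With the invariants of Part~(1) of Theorem~\ref{t:main} we define
$$
e_2=\pc_2,\qquad e_{2n-1}=v_{2n-1},\qquad e_{2n}=\frac{\pc_{2n}-v_{2n-1}}{2}\qquad(2\leq n\leq N).
$$
Each $e_k$ is a $\Z$-valued Vassiliev invariant of degree $\leq k$ that is determined by $H$. Let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\Z^N$, and put
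$$
\gamma_2=\epsilon_1,\qquad\gamma_{2n-1}=\epsilon_n,\qquad\gamma_{2n}=2\epsilon_n\qquad(2\leq n\leq N).
$$
Then $p(K)=\sum_{k=2}^{2N}e_k(K)\gamma_k$ for every knot $K$.

Let $\Gamma_k\subseteq\Z^N$ be the subgroup generated by the vectors $p(J)$ with $J-O\in\K_k$. These subgroups decrease as $k$ grows. We claim that $\gamma_k\in\Gamma_k$. Let $2\leq n\leq N$, and assume by downward induction that $\epsilon_j\in\Gamma_{2j-1}$ for all $j>n$. The knot $J_{2n}$ of Lemma~\ref{l:wheel} shows that $2\epsilon_n\in\Gamma_{2n}$. The knot $J_{2n-1}$ shows that an odd multiple of $\epsilon_n$ lies in $\Gamma_{2n-1}$, and hence $\epsilon_n\in\Gamma_{2n-1}$. Finally, $J_2$ gives $\epsilon_1\in\Gamma_2$. This proves the claim.

For $\gamma\in\Z^N$ let $\partial_\gamma$ be the difference operator $(\partial_\gamma\Lambda)(\xi)=\Lambda(\xi+\gamma)-\Lambda(\xi)$. Let $I_1,\ldots,I_r$ be knots with $I_j-O\in\K_{k_j}$ and $k_1+\cdots+k_r>d$. For every knot $K$ we have
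$$
\bigl(\partial_{p(I_1)}\cdots\partial_{p(I_r)}\Lambda\bigr)(p(K))=\lambda\bigl(K\#(I_1-O)\#\cdots\#(I_r-O)\bigr)=0,
$$
because the argument of $\lambda$ lies in $\K_{d+1}$. Since $p$ is surjective, this product of operators annihilates $\Lambda$.

For $\gamma\in\Gamma_k$, the operator $\partial_\gamma$ lies in the ideal of the group ring of $\Z^N$ that is generated by the $\partial_{p(J)}$ with $J-O\in\K_k$. Together with the claim, this shows that $\prod_k\partial_{\gamma_k}^{\,i_k}$ annihilates $\Lambda$ whenever $\sum_kk\,i_k>d$. Translation by $p(K)$ is the operator $\prod_k(1+\partial_{\gamma_k})^{e_k(K)}$. Expanding it by the binomial theorem gives
$$
\lambda(K)=\sum_{\sum k\,i_k\leq d}\Bigl(\prod_{k=2}^{2N}\partial_{\gamma_k}^{\,i_k}\,\Lambda\Bigr)(0)\;\prod_{k=2}^{2N}\binom{e_k(K)}{i_k}.
$$
Each product of binomial coefficients in this finite sum is a $\Z$-valued Vassiliev invariant of degree $\leq\sum_kk\,i_k\leq d$. Replacing its coefficient in $\Z/m$ by an integer representative, we obtain the required lift of $\lambda$.
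\end{proof}

\end{document}
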